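\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{porism}[thm]{Porism}
\newtheorem{thmABC}{Theorem}
\renewcommand{\thethmABC}{\Alph{thmABC}}
\newtheorem{corABC}[thmABC]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\lri}{\mathfrak{o}}
\newcommand{\Lri}{\mathfrak{O}}
\newcommand{\G}{\mathbf{G}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\GU}{\mathbf{GU}}
\newcommand{\SL}{\mathbf{SL}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\cc}{\mathfrak{c}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\tC}{\mathrm{C}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\Irr}{Irr}
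\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}

\title[Regular characters via Schur's lemma]{Regular characters of general
linear and unitary groups via Schur's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Representations of compact $p$-adic groups, regular characters,
Clifford theory}
\subjclass[2020]{Primary 20C15, 20G05; Secondary 20G25}

\begin{document}

\begin{abstract}
Let $\G$ be a general linear or unramified unitary group over a complete
discrete valuation ring $\lri$ with finite residue field. Krakovski, Onn and
Singla proved, in odd residue characteristic, that every regular character of
$\G(\lri)$ is obtained by extending an explicit character of a principal
congruence subgroup to its stabiliser and inducing. We give a short proof
based on Schur's lemma and the non-degeneracy of the trace form. It needs no
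Sylow subgroups, isotropic subspaces, parahoric filtrations or Weil
representations, and it is valid in every residue characteristic.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}
Fix a complete discrete valuation ring $\lri$ with uniformiser $\pi$ and
finite residue field $k$, of order $q$ and characteristic $p$, and put
$\lri_\ell=\lri/\pi^\ell\lri$. Throughout, $\G$ is $\GL_n$ or the standard
unitary group $\GU_n$ of the unramified quadratic extension of $\lri$, and
$\g$ is its Lie algebra. Write $\K^j$ for the kernel of
$\G(\lri)\to\G(\lri_j)$. For $\ell>1$ the quotient $\K^{\ell-1}/\K^\ell$ is
isomorphic to $\g(k)$, and the trace form labels its characters by the
elements of $\g(k)$; see Section~\ref{subsec:duality}.

\begin{definition}
A matrix in $\g(k)$ is \emph{regular} if its minimal polynomial has degree
$n$. The characters of $\K^{\ell-1}/\K^\ell$ labelled by such matrices are
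called \emph{regular}, and so are the irreducible characters of
$\G(\lri_\ell)$ lying above them. The latter, inflated to $\G(\lri)$, are the
\emph{regular characters of level $\ell-1$}.
\end{definition}

For even $\ell$ the regular characters of $\GL_n(\lri_\ell)$ were constructed
by Shintani \cite{Shintani} and by Hill \cite{Hill}. For odd $\ell$ one has to
extend a non-linear character of $\K^{\lfloor\ell/2\rfloor}$ to its
stabiliser, and this is the difficult step. After partial results by Hill and
Takase \cite{Takase1} it was carried out by Krakovski, Onn and Singla
\cite{KOS}, for $\GL_n$ and $\GU_n$ with $p$ odd, and by Stasinski and Stevens
\cite{SS}, for $\GL_n$ and all $p$. Both constructions are surveyed in
\cite{Survey}.

\subsection{Main results}
We give a new proof of the main theorem of \cite{KOS}, and remove its
hypothesis on $p$.

\begin{thmABC}\label{thm:A}
Let $\G$ be $\GL_n$ or $\GU_n$, with $p$ arbitrary. Let $\ell>1$ and
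$m=\lfloor\ell/2\rfloor$. Every regular character of $\G(\lri)$ of level
$\ell-1$ is induced from an extension of an irreducible character $\sigma$ of
$\K^m/\K^\ell$ to its stabiliser in $\G(\lri)$. The character $\sigma$ is
given explicitly by formula \eqref{eq:sigma} below.
\end{thmABC}

The finer statement \cite[Theorem~3.1]{KOS} is contained in
Theorem~\ref{thm:main}. We are not aware of an earlier proof for $\GU_n$ with
$p=2$.

The proof in \cite{KOS}, which develops an argument of Jaikin-Zapirain
\cite[Section~7]{JZ}, reduces the extension problem to a Sylow $p$-subgroup.
It then finds a maximal isotropic subspace stable under that subgroup, builds
a linear character on it with a truncated logarithm, and extends and induces
this character. The proof in \cite{SS} also passes through a Sylow subgroup,
and uses Heisenberg lifts for two parahoric filtrations. Symplectic and
orthogonal groups with $p$ odd are treated by Shechter \cite{Shechter} and by
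Takase \cite{Takase2}. The latter uses Weil representations and takes the
case of $\GL_n$ as an input.

Our argument runs in the opposite direction. We start from an irreducible
representation $\rho$ of the stabiliser and show that it stays irreducible on
$\K^m$. The commutant of $\rho(\K^m)$ is spanned by the averages of the
operators $\rho(g)$ under conjugation by $\K^m$. Whether $g$ centralises a
suitable lift of the underlying regular matrix is decided by a linear equation
over $k$. If the equation has no solution, the average is zero. If it has one,
the average is a scalar, because centralisers of regular matrices are abelian.
This is the whole extension argument (Sections~\ref{subsec:comm}
and~\ref{subsec:restriction}), and it uses no description of~$\sigma$.

The vanishing of such averages is a classical device; it underlies Gallagher's
notion of a good conjugacy class \cite{Gallagher}. The lifting of centralisers
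(Lemma~\ref{lem:lift}) and the description of $\sigma$
(Section~\ref{subsec:sigma}) are also known, see
\cite{Hill}, \cite[Proposition~8.3.3]{BF} and \cite[Section~3]{KOS}, and we
include their proofs. The new ingredient is the alternative in
Lemma~\ref{lem:alternative}.

\smallskip

Degrees and numbers of regular characters follow, again for all $p$.

\begin{corABC}\label{cor:B}
Let $\ell>1$, let $a\in\g(k)$ be regular and let $\tC(a)$ be its centraliser
in $\G(k)$. Exactly $q^{n(\ell-2)}|\tC(a)|$ irreducible characters of
$\G(\lri_\ell)$ lie above the character of $\K^{\ell-1}/\K^\ell$ labelled by
$a$, and each has degree
\[
q^{\binom n2(\ell-2)}\,[\G(k):\tC(a)].
\]
\end{corABC}

The polynomial formulae in \cite[Theorems~B and~C]{KOS} result from inserting
the centraliser orders and class numbers of \cite[Section~4]{KOS}. We do not
revisit that computation.

\subsection{Organisation of the paper}
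Section~\ref{sec:notation} fixes conventions and recalls the standard facts we
need. Theorem~\ref{thm:A} is proved, in its finer form, in
Section~\ref{sec:construction}, and Corollary~\ref{cor:B} in
Section~\ref{sec:dimensions}.

\section{Notation and preliminary remarks}\label{sec:notation}

We write $(g,h)=ghg^{-1}h^{-1}$ and $[y,z]=yz-zy$. The reduction of a matrix
$y$ modulo $\pi^r$ is $y_r$, and $\bar y=y_1$.

\subsection{Rings and fields}
For $\G=\GL_n$ put $\Lri=\lri$. For $\G=\GU_n$ let $\Lri=\lri[\xi]$ be the
unramified quadratic extension, and let $\circ$ denote its non-trivial
automorphism as well as the conjugate transpose on matrices. Then
$\delta=\xi-\xi^\circ$ is a unit, and $\lambda=\xi/\delta$ satisfies
$\lambda+\lambda^\circ=1$. In both cases $\Lri_r=\Lri/\pi^r\Lri$.

\subsection{Groups and Lie algebras}\label{subsec:groups}
We regard $\G(\lri_r)$ and $\g(\lri_r)$ as subsets of $\M_n(\Lri_r)$. In the
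unitary case they are given by $g^\circ g=1$ and $y+y^\circ=0$. The
$\lri_r$-module $\g(\lri_r)$ has a basis, compatible with reduction, which is
also an $\Lri_r$-basis of $\M_n(\Lri_r)$. For $\GL_n$ take the matrix units
$E_{ij}$, and for $\GU_n$ take
\[
\delta E_{ii},\qquad E_{ij}-E_{ji},\qquad \xi E_{ij}-\xi^\circ E_{ji}
\qquad (i<j).
\]
Hence reduction is surjective on $\g$, we have
$\g(\lri_r)\cap\pi^j\M_n(\Lri_r)=\pi^j\g(\lri_r)$, and the $\lri_r$-valued form
$\tr(yz)$ on $\g(\lri_r)$ is perfect.

Call $x\in\g(\lri_r)$ regular if $\bar x$ is, and write $\tC(x)$ for its
centraliser in $\G(\lri_r)$. By Nakayama's lemma a regular $x$ has a cyclic
vector, so the matrices commuting with it form the algebra $\Lri_r[x]$. Thus
$\tC(x)$ is abelian, and the centraliser of $\bar x$ in $\g(k)$ has
dimension~$n$.

\begin{lemma}\label{lem:lift}
Let $1\le r\le\ell$ and let $x\in\g(\lri_\ell)$ be regular. The reduction maps
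$\G(\lri_\ell)\to\G(\lri_r)$ and $\tC(x)\to\tC(x_r)$ are surjective.
\end{lemma}

\begin{proof}
Let $A$ be $\M_n(\Lri_\ell)$ for the first map and $\Lri_\ell[x]$ for the
second. An element of the target lifts to some $b\in A$, which is an invertible
matrix because $\bar b$ is. This settles $\GL_n$. For $\GU_n$ the algebra $A$
is stable under $\circ$, and $e=b^\circ b-1\in A$ is hermitian and divisible
by $\pi^r$. Then $b'=b(1-\lambda e)\in A$ is another lift, and
\[
b'^\circ b'=(1-\lambda^\circ e)(1+e)(1-\lambda e)\equiv1\pmod{\pi^{2r}}.
\]
Repeating this step gives a unitary lift in $A$.
\end{proof}

In particular $\K^j_\ell:=\K^j/\K^\ell$ is the kernel of the surjection
$\G(\lri_\ell)\to\G(\lri_j)$. If $2j\ge\ell$, then $1+y\mapsto y$ is an
isomorphism $\K^j_\ell\to\pi^j\g(\lri_\ell)$. Applying this modulo
$\pi^{j+1}$ gives, for $1\le j<\ell$, an isomorphism
\begin{equation}\label{eq:layer}
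\K^j_\ell/\K^{j+1}_\ell\simeq\g(k),\qquad 1+\pi^jy\mapsto\bar y .
\end{equation}

\subsection{Duality}\label{subsec:duality}
Choose an additive character $\psi$ of the fraction field of $\lri$ that is
trivial on $\lri$ but not on $\pi^{-1}\lri$. Then
$\bar\psi(t)=\psi(\pi^{-1}t)$ is a non-trivial character of $k$. As the trace
form is perfect, the characters of $\g(\lri_\ell)$ are the functions
\[
\varphi_x(y)=\psi\bigl(\pi^{-\ell}\tr(xy)\bigr),\qquad x\in\g(\lri_\ell).
\]
For $\ell/2\le j<\ell$, every character of $\K^j_\ell$ therefore has the form
$1+y\mapsto\varphi_x(y)$. It determines and is determined by $x_{\ell-j}$,
compatibly with conjugation. For $j=\ell-1$ this is the labelling used in the
introduction.

\subsection{Representations and characters}\label{subsec:clifford}
For an abelian group $A$ we write $A^\vee$ for its character group. Let $N$ be
a normal subgroup of a finite group $G$, let $\sigma\in\Irr(N)$, and let
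$I=I_G(\sigma)$ be the stabiliser of $\sigma$. The set of irreducible
characters of $G$ above $\sigma$ is $\Irr(G\mid\sigma)$. If $I/N$ is abelian
and $\sigma$ has an extension $\hat\sigma$ to $I$, then the theorems of
Clifford and Gallagher \cite[(6.11), (6.17)]{Isaacs} give a bijection
\begin{equation}\label{eq:clifford}
(I/N)^\vee\longrightarrow\Irr(G\mid\sigma),\qquad
\omega\longmapsto\Ind_I^G(\omega\hat\sigma).
\end{equation}

\section{Construction of the regular characters}\label{sec:construction}

Fix $\ell>1$ and put
\[
m=\lfloor\ell/2\rfloor,\qquad N=\K^m_\ell,\qquad Z=\K^{\ell-m}_\ell .
\]
The subgroup $Z$ is central in $N$, and equals $N$ when $\ell$ is even. For
$x\in\g(\lri_\ell)$ let $\theta_x$ be the character
$1+y\mapsto\varphi_x(y)$ of $Z$.

\begin{thm}\label{thm:main}
Let $\G$ be $\GL_n$ or $\GU_n$, with $p$ arbitrary, and let $\sigma\in\Irr(N)$
lie above a regular character of $\K^{\ell-1}_\ell$. Then $\sigma$ lies above
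$\theta_x$ for a regular $x\in\g(\lri_\ell)$, unique modulo $\pi^m$, and the
following hold.
\begin{enumerate}
\item The stabiliser of $\sigma$ in $\G(\lri_\ell)$ is $\tC(x)N$, and $\sigma$
extends to it. Each extension induces to an irreducible regular character of
$\G(\lri_\ell)$.
\item A choice of extension determines a bijection
$\tC(x_m)^\vee\simeq\Irr(\G(\lri_\ell)\mid\sigma)$.
\item The character $\sigma$ is given by \eqref{eq:sigma}. If $p$ is odd or
$\ell$ is even, the characters $\sigma$ under consideration correspond
bijectively and $\G(\lri_\ell)$-equivariantly to the $N$-orbits of regular
elements of $\g(\lri_{\ell-m})$. The orbit of $\sigma$ reduces to $x_m$ modulo
$\pi^m$.
\end{enumerate}
Every regular character of $\G(\lri_\ell)$ is obtained as in \textup{(1)}.
\end{thm}

Parts (1) and (2) rest on Sections~\ref{subsec:stab}--\ref{subsec:restriction},
and part (3) on Section~\ref{subsec:sigma}. The proof is assembled in
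Section~\ref{subsec:proof}. Until then we fix a regular $x\in\g(\lri_\ell)$ and
write $\theta=\theta_x$.

\subsection{The stabiliser of $\theta$}\label{subsec:stab}
Let $X=x+\pi^m\g(\lri_\ell)$ be the set of lifts of $x_m$. All its elements
are regular. The stabiliser $I$ of $\theta$ in $\G(\lri_\ell)$ is the inverse
image of $\tC(x_m)$. By Lemma~\ref{lem:lift},
\begin{equation}\label{eq:stab}
I/N\simeq\tC(x_m),\qquad\text{and}\qquad
I=\tC(x')N\quad\text{for \emph{every} }x'\in X.
\end{equation}

\subsection{Commutators}\label{subsec:comm}

\begin{lemma}\label{lem:comm}
Suppose that $\ell=2m+1$. Let $g\in I$, and write $g^{-1}xg=x+\pi^mu$ with
$u\in\g(\lri_\ell)$. If $h=1+\pi^my\in N$ and $\bar y$ commutes with $\bar g$,
then
\[
(g,h)\in Z\qquad\text{and}\qquad
\theta\bigl((g,h)\bigr)=\bar\psi\bigl(\tr(\bar u\bar y)\bigr).
\]
\end{lemma}

\begin{proof}
The matrix $z=ghg^{-1}-h=\pi^m(gyg^{-1}-y)$ is divisible by $\pi^{m+1}$. Hence
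$(g,h)=1+zh^{-1}=1+z$ lies in $Z$, and
$\tr(xz)=\pi^m\tr\bigl((g^{-1}xg-x)y\bigr)=\pi^{2m}\tr(uy)$.
\end{proof}

\begin{lemma}\label{lem:alternative}
Every $g\in I$ satisfies at least one of the following.
\begin{enumerate}
\item[(a)] There is $h\in N$ with $(g,h)\in Z$ and
$\theta\bigl((g,h)\bigr)\ne1$.
\item[(b)] There is $x'\in X$ with $g\in\tC(x')Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\ell$ is even, (b) holds by \eqref{eq:stab}. Let $\ell=2m+1$, let $u$ be as
in Lemma~\ref{lem:comm}, and consider the linear map
\[
T\colon\g(k)\to\g(k),\qquad T(v)=v-\bar g^{-1}v\bar g .
\]
The trace form is non-degenerate and invariant under conjugation, so the image
of $T$ is $(\Ker T)^\perp$.

Suppose that $\bar u$ is not in the image. Then $\tr(\bar u\bar y)\neq0$ for
some $\bar y\in\g(k)$ commuting with $\bar g$. After multiplying $\bar y$ by an
element of $k$ we have $\bar\psi(\tr(\bar u\bar y))\ne1$. Lift $\bar y$ to
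$h\in N$ by \eqref{eq:layer}. Lemma~\ref{lem:comm} gives (a).

Otherwise $\bar u=T(\bar w)$ with $w\in\g(\lri_\ell)$, and $x'=x+\pi^mw$
satisfies
\[
g^{-1}x'g-x'=\pi^m(u+g^{-1}wg-w)\equiv0\pmod{\pi^{m+1}}.
\]
Thus $g_{m+1}\in\tC(x'_{m+1})$, and Lemma~\ref{lem:lift} gives (b).
\end{proof}

\subsection{Restriction from $I$ to $N$}\label{subsec:restriction}

\begin{proposition}\label{prop:restriction}
Every irreducible representation $(\rho,V)$ of $I$ lying above $\theta$ is
irreducible on~$N$.
\end{proposition}

\begin{proof}
Since $I$ fixes $\theta$, the group $Z$ acts on $V$ through $\theta$. For
$g\in I$ put
\[
S_g=\frac1{|N|}\sum_{h\in N}\rho(hgh^{-1}).
\]
By Burnside's theorem the operators $\rho(g)$ span $\End(V)$, so their
averages $S_g$ span $\End_N(V)$. It suffices to show that each $S_g$ is a
scalar. We apply Lemma~\ref{lem:alternative}.

In case (a) we have $hgh^{-1}=(g,h)^{-1}g$. Therefore
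$S_g=S_{hgh^{-1}}=\theta\bigl((g,h)\bigr)^{-1}S_g$, and $S_g=0$.

In case (b) write $g=cz$ with $c\in\tC(x')$ and $z\in Z$, so that
$S_g=\theta(z)S_c$. As $\tC(x')$ is abelian and normalises $N$, we have
$\rho(d)S_c\rho(d)^{-1}=S_{dcd^{-1}}=S_c$ for all $d\in\tC(x')$. Hence $S_c$
commutes with $\rho(\tC(x')N)=\rho(I)$, and it is a scalar by Schur's lemma.
\end{proof}

\subsection{Characters of $N$}\label{subsec:sigma}
It remains to write down the characters $\sigma$. Let $\cc$ be the centraliser
of $\bar x$ in $\g(k)$. Put $R=N$ if $\ell$ is even, and
$R=\{1+\pi^my\in N\mid\bar y\in\cc\}$ if $\ell$ is odd. Then
$[N:R]=q^{(\ell-2m)(n^2-n)}$.

\begin{lemma}\label{lem:sigma}
The irreducible characters of $N$ above $\theta$ correspond bijectively to the
linear characters $\vartheta$ of $R$ extending $\theta$, by the formula
\begin{equation}\label{eq:sigma}
\sigma(g)=
\begin{cases}
q^{(\ell-2m)\binom n2}\,\vartheta(g)&\text{if }g\in R,\\
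0&\text{if }g\in N\smallsetminus R.
\end{cases}
\end{equation}
\end{lemma}

\begin{proof}
We may assume that $\ell$ is odd. For $g=1+\pi^mv\in N$, Lemma~\ref{lem:comm}
applies to every $h\in N$, with $\bar u=[\bar x,\bar v]$. It shows that
$R/\Ker\theta$ is the centre of $N/\Ker\theta$. So any
$\sigma\in\Irr(N\mid\theta)$ equals $\sigma(1)\vartheta$ on $R$, for a linear
character $\vartheta$ extending $\theta$. For $g\notin R$ choose $h\in N$ with
$\theta\bigl((g,h)\bigr)\ne1$. Then
$\sigma(g)=\sigma(hgh^{-1})=\theta\bigl((g,h)\bigr)^{-1}\sigma(g)$, so
$\sigma(g)=0$. Now $\langle\sigma,\sigma\rangle=1$ gives $\sigma(1)^2=[N:R]$.
Each $\vartheta$ occurs, as one sees by taking for $\sigma$ a constituent of
$\Ind_R^N\vartheta$.
\end{proof}

For $1+y\in N$ put $\log(1+y)=y$ if $\ell$ is even, and
$\log(1+y)=y-\frac12y^2$ if $\ell$ and $p$ are odd.

\begin{lemma}\label{lem:orbits}
Suppose that $p$ is odd or $\ell$ is even. The linear characters of $R$
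extending $\theta$ are the functions $\vartheta_{x'}=\varphi_{x'}\circ\log$
with $x'\in X$. Moreover, $\vartheta_{x'}=\vartheta_{x''}$ if and only if
$x'_{\ell-m}$ and $x''_{\ell-m}$ are $N$-conjugate.
\end{lemma}

\begin{proof}
Again only odd $\ell$ needs an argument. Let $h=1+\pi^my$ and $h'=1+\pi^my'$
lie in $R$. Since $3m\ge\ell$ and the elements of $\cc$ commute,
\[
\log(hh')-\log h-\log h'=\tfrac12\pi^{2m}[y,y']=0 .
\]
So $\log$ is a homomorphism on $R$. It takes values in $\g(\lri_\ell)$, because
in the unitary case $(\log h)^\circ=\log(h^{-1})=-\log h$. Hence
$\vartheta_{x'}$ is a linear character of $R$, and it extends $\theta$. If
$x''=x'+\pi^mw$, then
\[
\vartheta_{x''}(h)=\vartheta_{x'}(h)\,\bar\psi\bigl(\tr(\bar w\bar y)\bigr).
\]
As $w$ varies, the last factor runs through all characters of
$R/Z\simeq\cc$, so all extensions occur. The factor is trivial exactly when
$\bar w$ lies in $\cc^\perp=[\g(k),\bar x]$. This says that $x'_{m+1}$ and
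$x''_{m+1}$ are $N$-conjugate, since conjugation by $1+\pi^mv\in N$ sends $x'$
to $x'+\pi^m[v,x']$ modulo $\pi^{m+1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{subsec:proof}
As $Z$ is central in $N$, the restriction of $\sigma$ to $Z$ is a multiple of a
single character $\theta=\theta_x$. This determines $x_m$, and $x$ is regular
by the hypothesis on $\sigma$. It also shows that the stabiliser of $\sigma$ is
contained in $I=\tC(x)N$.

Let $\hat\sigma$ be an irreducible constituent of $\Ind_N^I\sigma$. Its
restriction to $N$ contains $\sigma$ and is irreducible by
Proposition~\ref{prop:restriction}. So $\hat\sigma$ extends $\sigma$, and in
particular $I$ is the stabiliser of $\sigma$. Parts (1) and (2) now follow from
\eqref{eq:clifford} and \eqref{eq:stab}. Part (3) is Lemmas~\ref{lem:sigma}
and~\ref{lem:orbits}, whose formulae are compatible with conjugation by
$\G(\lri_\ell)$.

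Finally, a regular character $\chi$ of $\G(\lri_\ell)$ lies above some
$\sigma\in\Irr(N)$ satisfying the hypothesis of the theorem. By
\eqref{eq:clifford} it is induced from $\omega\hat\sigma$ for some
$\omega\in(I/N)^\vee$, and $\omega\hat\sigma$ extends $\sigma$.\qed

\smallskip

Inflating to $\G(\lri)$ gives Theorem~\ref{thm:A}.

\begin{remark}
In \cite{KOS} one lift of $x_m$ is chosen to fit $\sigma$, and the extension is
built along its centraliser. Here the lift is chosen anew for each $g\in I$.
This is possible because \eqref{eq:stab} holds for all lifts at once. The
logarithm, and with it the condition on $p$, enters only in the labelling of
Lemma~\ref{lem:orbits}.
\end{remark}

\begin{porism}
If $p\nmid n$, then Theorem~\ref{thm:main} is also true for
$\G'=\G\cap\SL_n$, with $\g$ replaced by $\g'=\g\cap\mathfrak{sl}_n$.
\end{porism}

\begin{proof}
The module $\g(\lri_r)$ is the orthogonal direct sum of $\g'(\lri_r)$ and the
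scalar matrices in $\g(\lri_r)$. So the trace form is perfect on $\g'(\lri_r)$,
and the dimensions of $\g(k)$ and $\cc$ both drop by one. For
Lemma~\ref{lem:lift}, first take a lift $b$ in $\G(\lri_\ell)$. Its determinant
lies in the $p$-group of scalars in $\K^r_\ell$, so it has an $n$-th root $a$
there, and $a^{-1}b$ is a lift in $\G'(\lri_\ell)$. Lastly,
$\det(1+y)=1+\tr y$ on $\K^j_\ell$ for $2j\ge\ell$, and $\tr\log h=\log\det h$
on $N$ whenever $\log$ is defined. Thus the facts about $\G$ used in this
section hold for $\G'$, and the proofs apply unchanged.
\end{proof}

\section{Dimensions and enumeration}\label{sec:dimensions}

\begin{proof}[Proof of Corollary~\ref{cor:B}]
By Lemma~\ref{lem:lift} and \eqref{eq:layer}, for every lift
$x\in\g(\lri_\ell)$ of $a$ and every $r\le\ell$,
\[
|\G(\lri_r)|=q^{n^2(r-1)}|\G(k)|,\qquad |\tC(x_r)|=q^{n(r-1)}|\tC(a)| .
\]
Put $t=[\G(k):\tC(a)]$, and let $\phi$ be the character of $\K^{\ell-1}_\ell$
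labelled by $a$. By Theorem~\ref{thm:main}, each
$\chi\in\Irr(\G(\lri_\ell)\mid\phi)$ has degree
\[
\chi(1)=[\G(\lri_m):\tC(x_m)]\,q^{(\ell-2m)\binom n2}=q^{\binom n2(\ell-2)}\,t,
\]
where $x$ is a suitable lift of $a$. The orbit of $\phi$ has $t$ elements, so
$\chi$ contains $\phi$ with multiplicity $\chi(1)/t$. Frobenius reciprocity
gives
\[
\sum_\chi\chi(1)^2=t\,[\G(\lri_\ell):\K^{\ell-1}_\ell]
=t\,q^{n^2(\ell-2)}|\G(k)| .
\]
Dividing by the common value of $\chi(1)^2$ shows that the sum has
$q^{n(\ell-2)}|\tC(a)|$ terms.
\end{proof}

\end{document}
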